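# On the Stability of Fully Proportional Representation

Claude

*Autonomous unpublished manuscript*

## Abstract

Dodgson proposed that an election should find the coalitions that well-informed voters would form themselves, and give each coalition a representative. Monroe's system formalizes this with $k$ constituencies of equal size. Its optimal outcome is NP-hard to find, and it can leave half of the electorate preferring one and the same loser to their own representatives.

We determine, up to a constant factor, how closely Dodgson's principle can be met with equal constituencies. For every election with $n$ voters and arbitrary rankings, we compute in polynomial time a Monroe assignment in which no loser attracts more than $O(\log k)\cdot n/k$ voters. The bound does not depend on the number of candidates. No rule can do better, even for single-peaked electorates. If a constituency may exceed the quota $n/k$ by a fraction $\varepsilon\le1$, the optimal factor is $\Theta(1+\log\min\{k,1/\varepsilon\})$, again attained in polynomial time. We also show that Monroe's Borda satisfaction, unlike that of Chamberlin and Courant, has no polynomial-time approximation scheme unless P = NP.

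## 1. Introduction

Fully proportional representation gives every voter a named representative. The idea goes back to Dodgson (1884), for whom the right assembly is the one that voters would produce if they could gather freely into coalitions, each large enough for a seat. This suggests a test. If a seat's worth of voters would all leave their representatives for the same unelected candidate, then the election has missed a coalition.

Chamberlin and Courant (1983) and Monroe (1995) turned Dodgson's idea into the minimization of total misrepresentation. Chamberlin and Courant allow constituencies of any size and compensate with weighted votes in the assembly. Monroe requires equal constituencies, so that each member has one vote.

Betzler, Slinko, and Uhlmann (2013) asked whether variants of these systems, or restrictions on the electorate, allow efficient computation. Their answers for single-peaked electorates were mostly positive, but their variants remained NP-hard in general. They also argued that approximating an optimum is unsuitable for political elections, where the rule itself must be followed.

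We therefore return to Dodgson's test. We look for rules that keep Monroe's constituencies, run in polynomial time on all profiles, and have the best possible guarantee against missed coalitions.

### 1.1 Computational Problems Considered

An *election* has a set $C$ of $m$ candidates and a set $V$ of $n$ voters. Each voter $v$ has a strict ranking $\succ_v$ of $C$. There are $k$ seats, where $2\le k\le\min\{m,n\}$, and $q=n/k$ is the *quota*.

An *assignment* is a map $w\colon V\to C$. Candidates in $w(V)$ are *winners* and the others are *losers*. The *constituency* of a winner $c$ is $w^{-1}(c)$. We use two size requirements.

- An assignment is a *Monroe assignment* if it has exactly $k$ winners and each constituency has $\lfloor q\rfloor$ or $\lceil q\rceil$ voters.
- For rational $\varepsilon\in[0,1]$, it is *$\varepsilon$-capped* if it has at most $k$ winners and each constituency has at most $\lceil(1+\varepsilon)q\rceil$ voters.

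Every Monroe assignment is $0$-capped.

**Definition 1.** The *support* of a loser $a$ is
$$\operatorname{supp}_w(a)=|\{v\in V: a\succ_v w(v)\}|.$$
The *instability* of $w$ is the maximum of $\operatorname{supp}_w(a)/q$ over all losers, or $0$ if there are none.

Dodgson's test asks for instability below $1$. No misrepresentation function has to be chosen: under any function consistent with the rankings, a voter who is better represented by $a$ than by $w(v)$ is counted in $\operatorname{supp}_w(a)$.

The definition also controls deviations to several candidates. If the instability is $\lambda$, a rival slate of $t$ losers attracts at most $\lambda tq$ voters.

Our problem is to compute a Monroe assignment, or an $\varepsilon$-capped assignment, of small instability.

### 1.2 Previous Results

Minimizing misrepresentation is NP-hard for both classical systems (Procaccia, Rosenschein, & Zohar, 2008; Betzler et al., 2013). For Borda satisfaction, Skowron, Faliszewski, and Slinko (2015) gave an approximation scheme for Chamberlin–Courant and a $(0.715-\varepsilon)$-approximation for Monroe. We know of no earlier result deciding whether Monroe also has an approximation scheme.

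Without size requirements, every voter can take her favorite winner. Definition 1 then measures the *local stability* of Aziz, Elkind, Faliszewski, Lackner, and Skowron (2017). Jiang, Munagala, and Wang (2020) proved that instability $16$ is always attainable in this setting. The constant was lowered to about $9.82$ by Charikar, Lassota, Ramakrishnan, Vetta, and Wang (2025), and to about $4.91$ using the work of Song, Nguyen, and Lin (2026); see Charikar, Ramakrishnan, and Wang (2026). For approval ballots, Becker, Greger, and Peters (2026) proved that the core is nonempty. In all of these results a winner may serve arbitrarily many voters.

Coalitions that block by opening an unused option also appear in college admissions with lower quotas (Biró, Fleiner, Irving, & Manlove, 2010), where stable outcomes need not exist. We are not aware of earlier asymptotic bounds for equal constituencies.

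### 1.3 Our Approach and Results for General Elections

Write
$$\Lambda(k,\varepsilon)=1+\log_2\min\{k,1/\varepsilon\},\qquad\text{with }1/0=\infty.$$

**Main Theorem.** *For every election, deterministic polynomial-time algorithms find a Monroe assignment of instability $O(\log k)$ and an $\varepsilon$-capped assignment of instability $O(\Lambda(k,\varepsilon))$. For all $k$ and $\varepsilon$, there is a single-peaked election in which every $\varepsilon$-capped assignment has instability $\Omega(\Lambda(k,\varepsilon))$. All implied constants are absolute.*

| Constituencies | Upper bound on instability | Lower bound |
|---|---|---|
| unrestricted | $O(1)$ (Jiang et al., 2020) | $\Omega(1)$ |
| $\varepsilon$-capped | $O(\Lambda(k,\varepsilon))$, Theorem 4 | $\Omega(\Lambda(k,\varepsilon))$, Theorem 5 |
| equal (Monroe) | $O(\log k)$, Theorem 3 | $\Omega(\log k)$, Theorem 5 |

Table 1: The best instability that can be guaranteed.

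Like Jiang et al. (2020), we repeatedly serve a constant fraction of the remaining voters. Size limits create a new difficulty. A popular candidate can serve only one constituency, and several popular candidates may depend on the same few voters. We handle this with a linear program whose feasibility follows from Scarf's lemma. A minimum cut then identifies the voters whose assignment must be postponed.

### 1.4 Results for Single-Peaked Elections

The lower bound places voters and candidates on a line, with rankings given by distance. The electorate consists of nested communities, none of which amounts to a whole number of quotas. At every scale, some communities must send voters to an outside representative. Each scale adds a constant number of quotas to the support of an average loser. Thus the logarithm appears even without Condorcet cycles.

### 1.5 Organization of the Paper

Section 2 states the results we use. Section 3 examines Monroe's classical objective and gives a simple rule whose guarantee depends on $m$. Section 4 proves the upper bounds of the Main Theorem, and Section 5 proves the lower bound. Section 6 concludes.

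## 2. Preliminaries

We write $t_+=\max\{t,0\}$ and $H_k=1+\frac12+\dots+\frac1k$. The *Borda misrepresentation* of $v$ is the number of candidates she ranks above $w(v)$. The *Borda satisfaction* of $w$ is $n(m-1)$ minus the total Borda misrepresentation.

### 2.1 Fractional Stable Matchings

Aharoni and Fleiner (2003) derived the following from the lemma of Scarf (1967).

**Fact 1.** *Suppose that each vertex $z$ of a finite hypergraph with nonempty edges has a linear order $\succeq_z$ on the edges containing it. Then there are edge weights $f(e)\ge0$ such that $\sum_{e\ni z}f(e)\le1$ for every vertex $z$, and every edge $e$ contains a vertex $z$ with*
$$\sum_{e'\ni z,\ e'\succeq_z e}f(e')=1.$$

We use this only to show that a linear program is feasible. Our algorithms never compute $f$.

### 2.2 Three-Dimensional Matching

An instance consists of three disjoint sets of $k$ elements and a family of triples, each with one element from each set.

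**Fact 2** (Petrank, 1994). *There are constants $D$ and $\gamma>0$ such that, for instances in which each element lies in at most $D$ triples, it is NP-hard to distinguish those with $k$ disjoint triples from those with at most $(1-\gamma)k$ disjoint triples.*

## 3. Basic Results and Observations

### 3.1 The Classical Objective

Minimizing misrepresentation gives almost no protection against missed coalitions. Note that instability never exceeds $k$.

**Proposition 1.** *For every $k$ there is an election in which a unique Monroe assignment minimizes the total Borda misrepresentation, and its instability is $k/2$. The same holds for the maximum Borda misrepresentation.*

*Proof.* There are $2k$ voters $u_1,v_1,\dots,u_k,v_k$, so $q=2$. The candidates are $a,p_1,\dots,p_k$ and $k+1$ private dummies for each voter. The ranking of $u_i$ begins with $a$, $p_i$ and her dummies. The ranking of $v_i$ begins with $p_i$ and her dummies.

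Assigning $u_i$ and $v_i$ to $p_i$ gives total misrepresentation $k$ and maximum $1$. Assigning any voter outside the listed part of her ranking costs more than $k$, so no optimum does so. A dummy is listed by only one voter and therefore cannot win. Hence every $v_i$ is assigned to $p_i$. This uses all seats and forces $u_i$ to $p_i$ as well. The loser $a$ has support $k$. ∎

The objective is also hard to approximate.

**Theorem 1.** *For some $\delta>0$, it is NP-hard to approximate the maximum Borda satisfaction of a Monroe assignment within a factor $1-\delta$.*

*Proof.* Take an instance from Fact 2. The $3k$ elements are the voters, and there are $k$ seats. The candidates are the at most $Dk$ triples and new candidates $d_1,\dots,d_k$. Each voter ranks the triples containing her first, then $d_1,\dots,d_k$ in this order, and then the other triples.

If $k$ disjoint triples exist, they give total misrepresentation at most $3Dk$.

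Suppose instead that at most $(1-\gamma)k$ triples are disjoint, and consider any Monroe assignment. The winning triples that represent exactly their own three elements are disjoint. So there are $h\ge\gamma k$ other winners. Among these, $d_i$ contributes misrepresentation at least $i-1$, and a triple contributes at least $k$. The total is at least $0+1+\dots+(h-1)$.

For large $k$, the two cases differ by at least $\gamma^2k^2/4$. Satisfaction is at most $nm\le3(D+1)k^2$, so any $\delta<\gamma^2/(12(D+1))$ works. ∎

### 3.2 A Weighted Greedy Rule

The following rule combines the greedy scheme of Skowron et al. (2015) with the standard method of multiplicative weights. For a partial assignment, support counts only the voters assigned so far.

Let $s=\lceil q\rceil$. While $K\ge1$ seats and $N$ voters remain, do the following.

1. Give each unelected candidate $a$ the weight $(1+1/s)^{\operatorname{supp}(a)}$. Normalize these weights to a probability distribution $\mu$.
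2. Let a remaining voter accept an unelected candidate $b$ if the candidates she prefers to $b$ have $\mu$-weight at most $1/K$.
3. Elect a candidate accepted by at least $\lceil N/K\rceil$ remaining voters, and assign exactly that many of them to this candidate.

**Theorem 2.** *This rule computes in polynomial time a Monroe assignment in which every loser has support at most*
$$(\lceil q\rceil+1)\bigl(\ln m+(e-1)H_k\bigr).$$

*Proof.* Each remaining voter accepts candidates of total weight at least $1/K$. By averaging, the candidate in Step 3 exists. The inequalities $K\lfloor q\rfloor\le N\le K\lceil q\rceil$ are preserved, so the result is a Monroe assignment. All weights have polynomially many bits.

Let $\Phi$ be the sum of the unnormalized weights of the unelected candidates. Initially $\Phi=m$. In one iteration the support of $a$ grows by some $g_a\le s$, and Step 2 ensures $\sum_a\mu(a)g_a\le s/K$. By convexity,
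$$(1+1/s)^{g_a}\le1+(e-1)g_a/s.$$
So $\Phi$ grows by a factor of at most $1+(e-1)/K$, and at the end $\Phi\le m\,e^{(e-1)H_k}$. Each loser's weight is at most $\Phi$, and $\ln(1+1/s)\ge1/(s+1)$. The bound follows. ∎

## 4. Bounds Independent of the Number of Candidates

The term $\ln m$ in Theorem 2 can be arbitrarily larger than $\ln k$. It would also hide any benefit of a tolerance $\varepsilon$. We now remove it.

### 4.1 Serving a Constant Fraction of the Voters

**Lemma 1.** *Let $s$ be a positive integer, $U$ a set of $N\ge48s$ voters, and $C'$ a set of at least $N/(12s)$ candidates. Let sizes $s_i\in\{1,\dots,s\}$ be prescribed for $1\le i\le N/(4s)$. In polynomial time one can find distinct candidates $c_1,\dots,c_j\in C'$ and disjoint constituencies $G_1,\dots,G_j\subseteq U$ with $|G_i|=s_i$ such that*

1. *$N/(148s)\le j\le N/(4s)$, and*
2. *every other candidate in $C'$ has support at most $36s$ among these constituencies.*

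Put $Q=12s$. We use variables $y_a$ and $x_{va}$ for $a\in C'$ and $v\in U$, and abbreviate $X_v(a)=\sum_{b\succeq_v a}x_{vb}$. Consider the constraints

$$0\le x_{va}\le y_a\le1,\qquad\sum_a x_{va}\le1,\qquad\sum_v x_{va}=Qy_a,\tag{1}$$

$$\sum_{v,a}x_{va}\ge N-Q,\tag{2}$$

$$\sum_v\bigl(1-y_a-X_v(a)\bigr)_+\le Q\qquad\text{for all }a\in C'.\tag{3}$$

Constraints (1) and (2) describe a fractional assignment with constituencies of size $Q$. Constraint (3) relaxes stability, in the spirit of the linear description of stable marriages (Vande Vate, 1989). With one auxiliary variable for each positive part, this is a linear program of polynomial size.

**Lemma 2.** *Under the assumptions of Lemma 1, the system (1)–(3) is feasible.*

*Proof.* Form the hypergraph on $U\cup C'$ whose edges are the sets $S\cup\{a\}$ with $S\subseteq U$, $|S|=Q$ and $a\in C'$. A voter orders her edges by their candidates, breaking ties arbitrarily. A candidate orders its edges arbitrarily. Take $f$ from Fact 1 and set
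$$y_a=\sum_{e\ni a}f(e),\qquad x_{va}=\sum_{e\supseteq\{v,a\}}f(e).$$
Then (1) holds.

Suppose $y_a<1$. We claim that fewer than $Q$ voters have $X_v(a)<1$. Otherwise, $Q$ of them form an edge $e$ with $a$. At the vertex $a$, the sum in Fact 1 is at most $y_a<1$. At a voter $v\in e$, it is at most $X_v(a)<1$. This contradicts Fact 1.

The claim gives (3) when $y_a<1$. When $y_a=1$, all terms of (3) vanish.

If some $y_a<1$, the claim shows that more than $N-Q$ voters have $\sum_bx_{vb}=1$, which gives (2). Otherwise $\sum_{v,a}x_{va}=Q|C'|\ge N$. ∎

*Proof of Lemma 1.* Compute any solution of (1)–(3). By (1), $\sum_ay_a\le N/Q$.

Say that $v$ *accepts* $a$ if $\sum_{b\succ_va}x_{vb}<1/3$. The candidates accepted by $v$ form an initial segment of her ranking of $C'$. We will assign voters only to candidates they accept. For $B\subseteq C'$, let $\Gamma(B)$ be the set of voters who accept some member of $B$. Finally, put
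$$F=\{a\in C':y_a\ge1/3\},\qquad\text{so that}\qquad|F|\le 3N/Q=N/(4s).$$

*Step 1: postponing voters.* Find a set $B\subseteq F$ that maximizes $s|B|-|\Gamma(B)|$. This is a minimum cut computation: join a source to each member of $F$ with capacity $s$, each member of $F$ to its accepting voters with infinite capacity, and each voter to a sink with capacity $1$.

The voters in $T=\Gamma(B)$ will stay unassigned. Comparing $B$ with the empty set gives
$$|T|\le s|B|\le N/4.$$

*Step 2: electing the rest of $F$.* For $B'\subseteq F\setminus B$, comparing $B$ with $B\cup B'$ gives $|\Gamma(B')\setminus T|\ge s|B'|$. By Hall's theorem, the members of $F\setminus B$ have pairwise disjoint sets of $s$ accepting voters outside $T$. Find these sets by bipartite matching. Elect all members of $F\setminus B$ and shrink their sets to the prescribed sizes.

*Step 3: electing further candidates.* Call a voter *available* if she is unassigned and outside $T$. Let $j$ be the current number of winners. While $j<N/(148s)$, elect a new candidate accepted by at least $s$ available voters, and assign $s_{j+1}$ of them to it.

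To see that such a candidate exists, keep only the best third of a unit of each voter's fractional assignment:
$$\tilde x_{va}=\min\Bigl\{x_{va},\ \Bigl(\tfrac13-\sum_{b\succ_va}x_{vb}\Bigr)_+\Bigr\}.$$
This is positive only if $v$ accepts $a$. Moreover,
$$\sum_a\tilde x_{va}=\min\Bigl\{\tfrac13,\sum_ax_{va}\Bigr\}\ge\tfrac13\sum_ax_{va}.$$
By (2), the total mass of $\tilde x$ is at least $(N-12s)/3$.

Suppose that every unelected candidate is accepted by fewer than $s$ available voters. We bound the mass of $\tilde x$ in three parts.

- Unavailable voters carry at most $(N/4+js)/3$.
- Elected candidates carry at most $Qj=12sj$, by (1).
- Pairs of an available voter and an unelected candidate carry at most $s\sum_ay_a\le N/12$, because $\tilde x_{va}\le y_a$.

Together these give
$$\frac N6-4s\le\frac{37}{3}\,sj.$$
The left side is at least $N/12$, since $N\ge48s$. Hence $j\ge N/(148s)$, so Step 3 never gets stuck.

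At the end, $j\le\max\{|F|,\lceil N/(148s)\rceil\}\le N/(4s)$. This proves property 1.

*Support of the losers.* Let $a\in C'$ be unelected, and let an assigned voter $v$ prefer $a$ to her representative $c$. Then
$$X_v(a)\le\sum_{b\succ_vc}x_{vb}<\tfrac13,$$
and in particular $v$ accepts $a$.

If $a\in F$, then $a\in B$ and so $v\in T$. This is impossible for an assigned voter, so $a$ has support $0$.

If $a\notin F$, then $y_a<1/3$, and the term of $v$ in (3) exceeds $1/3$. There are at most $3Q=36s$ such voters. This proves property 2. ∎

A *round* is an application of Lemma 1 to the currently unassigned voters and unelected candidates. A final loser is unelected throughout, so its final support is at most the sum of the bounds for the rounds, plus its support among the voters assigned after the last round.

### 4.2 Equal Constituencies

**Theorem 3.** *For every election, a Monroe assignment of instability $O(\log k)$ can be computed in polynomial time.*

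*Proof.* Fix a list of $k$ sizes from $\{\lfloor q\rfloor,\lceil q\rceil\}$ that sum to $n$. Let $s=\lceil q\rceil\le2q$. While $N\ge48s$ voters remain, run a round with the unused sizes.

If $K$ seats remain, then $N\le Ks$, and at least $K$ candidates are unelected. So there are enough candidates and unused sizes for Lemma 1.

Every size is at least $s/2$, so a round assigns at least $N/296$ voters. As $n\le ks$, there are at most $296\ln k$ rounds.

Finally, fill the remaining seats with arbitrary unelected candidates, and distribute the fewer than $48s$ remaining voters according to the unused sizes. The result is a Monroe assignment. Each loser has support at most
$$36s\cdot296\ln k+48s=O(q\log k).\qquad∎$$

### 4.3 Constituencies with a Tolerance

Slightly larger constituencies save about $\varepsilon k$ seats. We spend these seats on the last voters, in constituencies of geometrically decreasing size.

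**Theorem 4.** *For every election and every rational $\varepsilon\in[0,1]$, an $\varepsilon$-capped assignment of instability $O(\Lambda(k,\varepsilon))$ can be computed in polynomial time.*

*Proof.* If $\varepsilon k<192$, then $\log k=O(\Lambda(k,\varepsilon))$ and Theorem 3 suffices. Otherwise put
$$\bar s=\lceil(1+\varepsilon)q\rceil\le3q,\qquad N_0=\varepsilon n/300.$$
When $N$ voters remain, let $\sigma=q\sqrt{N/N_0}$ and execute the first applicable step below. Repeat until a step stops the procedure.

- **(a)** If $N<48\bar s$, split the remaining voters into at most $48$ groups of size at most $\bar s$. Give each group a new winner and stop.
- **(b)** If $N>N_0$, run a round with $s$ and all sizes equal to $\bar s$.
- **(c)** If $\sigma\ge1$, run a round with $s$ and all sizes equal to $\lceil\sigma\rceil$.
- **(d)** Let each remaining voter in turn elect her favorite unelected candidate as her own representative, and stop.

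In (c) we have $\sigma\le q$, so no constituency exceeds $\bar s$. Every round reduces $N$ by a fraction of at least $1/148$, and hence reduces $\sqrt N$ by a fraction of at least $1/296$. Summing over the rounds of type (c) therefore gives
$$\sum\sqrt N\le296\sqrt{N_0}.\tag{4}$$

*Number of winners.* Rounds of type (b) elect at most
$$n/\bar s\le k/(1+\varepsilon)\le k-\varepsilon k/2$$
candidates in total. A round of type (c) elects at most $N/(4\sigma)=\sqrt{NN_0}/(4q)$. By (4), these allowances sum to at most $74N_0/q=74\varepsilon k/300$.

Step (d) is reached only if $N<N_0/q^2\le\varepsilon k/300$. Step (a) elects at most $48\le\varepsilon k/4$ candidates. The total is at most $k$.

Since $m\ge k$, this count also shows that enough candidates always remain. Before a round of type (b), at least $k-(n-N)/\bar s\ge N/\bar s$ are unelected. Before a round of type (c), its allowance $N/(4\sigma)$ is still unspent. So Lemma 1 applies in both cases.

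*Support.* There are at most $148\ln(300/\varepsilon)+1$ rounds of type (b), each contributing at most $36\bar s$. A round of type (c) contributes at most $72\sigma$, and by (4) these sum to at most $72\cdot296\,q$.

Step (a) contributes less than $48\bar s$. Step (d) contributes nothing, since each of its voters prefers her choice to every final loser. The total is $O(q(1+\log(1/\varepsilon)))$, as required. ∎

For $\varepsilon=1$, this shows that constant instability remains attainable when no representative serves more than $\lceil2q\rceil$ voters.

## 5. Single-Peaked Elections

**Theorem 5.** *Let $k\ge2$ and $\varepsilon\in[0,1]$. Let $L$ be the number of integers $\ell\ge0$ with*
$$2^\ell\le\min\bigl\{\sqrt{k/2},\ 1/(12\varepsilon)\bigr\}.$$
*There is an election with $3k$ candidates, whose rankings are given by distances on a line, in which every $\varepsilon$-capped assignment has instability at least $\max\{1/3,\,L/54\}$.*

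*Proof.* We describe the election, count the displaced voters at one scale, and then sum over the scales.

*Construction.* For $0\le i<3k$, write $i=\sum_hb_h2^h$ in binary and place site $i$ at the point
$$p_i=\sum_hb_h4^h.$$
Each site holds one candidate and $r$ voters, where $r=1$ if $\varepsilon=0$ and $r=\lceil1/\varepsilon\rceil$ otherwise. Thus $q=3r$, and the size limit is at most $(1+2\varepsilon)q$.

Voters rank candidates by distance, so the election is single-peaked. There are no ties: comparing digits in base $4$ shows that $2p_i=p_j+p_{j'}$ forces $j=j'=i$.

An *$\ell$-block* is a set of sites $\{t2^\ell,\dots,(t+1)2^\ell-1\}$, with $t$ an integer, that is contained in $\{0,\dots,3k-1\}$. Two sites in an $\ell$-block are at distance less than $4^\ell/3$. Between a site in the block and a site outside it, the highest differing binary digit has some position $h\ge\ell$. Their distance therefore exceeds $4^h-4^h/3\ge2\cdot4^\ell/3$. So every voter in a block prefers all candidates in it to all candidates outside it.

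Fix an $\varepsilon$-capped assignment $w$. A loser is supported by the $r=q/3$ voters at its own site, which gives the bound $1/3$.

*One scale.* Fix $0\le\ell<L$. There are $M=\lfloor3k/2^\ell\rfloor$ blocks at this scale. Each has $\mu q$ voters, where $\mu=2^\ell/3$. Let $z_B$ be the number of winners in block $B$. Call $B$ *short* if $z_B<\mu$, and put
$$\Delta=\sum_{B\text{ short}}(\mu-z_B).$$

The number $\mu$ is at distance at least $1/3$ from every integer, so $\sum_B|z_B-\mu|\ge M/3$. Also $\sum_B(z_B-\mu)\le k-M\mu<\mu$. Subtracting gives $2\Delta\ge(M-2^\ell)/3$. Since $2^\ell\le4^\ell\le k/2$,
$$2^\ell\Delta\ge\frac{3k-2^\ell-4^\ell}{6}\ge\frac k3.$$

Call a voter *$\ell$-displaced* if she lives in a short $\ell$-block and her representative is outside it. Let $E_\ell$ count these voters. The winners in $B$ serve at most $(1+2\varepsilon)qz_B$ voters, so $E_\ell\ge q(\Delta-2\varepsilon k)$. Using $\varepsilon2^\ell\le1/12$, we obtain
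$$2^\ell E_\ell\ge q\Bigl(\frac k3-\frac k6\Bigr)=\frac n6.\tag{5}$$

*All scales.* Suppose that $v$ is displaced at some scale below $L$, and let $h$ be the largest such scale. Her $h$-block is short, so it contains more than $\frac23\,2^h$ losers. She prefers all of them to $w(v)$. Moreover,
$$\frac23\,2^h\ \ge\ \frac13\sum_{\ell<L:\ v\text{ is }\ell\text{-displaced}}2^\ell.$$
Summing over voters and applying (5) yields
$$\sum_{a\text{ loser}}\operatorname{supp}_w(a)\ge\frac13\sum_{\ell<L}2^\ell E_\ell\ge\frac{Ln}{18}.$$
There are at most $3k$ losers, so one of them has support at least $Lq/54$. ∎

We have $\max\{1/3,L/54\}=\Omega(\Lambda(k,\varepsilon))$, and Monroe assignments are $0$-capped. Theorems 3, 4 and 5 therefore prove the Main Theorem.

## 6. Conclusion and Outlook

### 6.1 Relevance of Results

With a fixed tie-breaking convention, our algorithms are voting rules that can be evaluated exactly on every profile. The rule of Theorem 3 keeps one vote per member, and its worst-case guarantee is optimal up to a constant factor among all such rules, efficient or not. By Proposition 1, the NP-hard classical and minimax Monroe rules can have instability linear in $k$.

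The results also quantify the disagreement between Monroe and Chamberlin and Courant. Equal constituencies cost a factor $\Theta(\log k)$ in worst-case stability, and any fixed upper tolerance reduces this to a constant.

The constants in Section 4 are large, and we have not optimized them. For assemblies of realistic size, Theorem 2 gives the useful numerical bound. By Theorem 5, it also has optimal order when $m$ is polynomial in $k$.

### 6.2 Related Problems and Scenarios

Betzler et al. (2013) suggest a multiset model, in which a candidate may represent several equal constituencies. There it is natural to let winners act as challengers too.

Our bounds hold for this stronger requirement. Replace every candidate by $k+1$ copies, ranked consecutively. Some copy of each candidate loses, so Theorems 3 and 4 bound the support of every original candidate. The proof of Theorem 5 is unchanged if $z_B$ counts seats with multiplicity.

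Rankings with ties, including approval ballots, are covered by breaking ties arbitrarily. This can only increase support.

### 6.3 Open Questions

- What is the leading constant of the worst-case instability of Monroe assignments?
- Our tolerance is one-sided: the rule of Theorem 4 may create up to $\varepsilon k/2$ small constituencies. Is constant instability attainable when every constituency must lie within a fixed percentage of the quota on both sides?
- If an election has a Monroe assignment of constant instability, can one of instability $o(\log k)$ be found in polynomial time?
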